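\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\renewcommand{\qedsymbol}{q.e.d.}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\z}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
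\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\TT}{\mathsf T}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\begin{center}
{\Large\bf Generic orbits of isotropy representations, double cosets,\\[.5ex]
and the index of Lagrangian subalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section*{Introduction}

The ground field $\kk$ is algebraically closed, of characteristic zero. If an algebraic group $J$ acts on an irreducible variety $X$, let $d(J,X)$ be the least codimension of an orbit. By Rosenlicht's theorem, $d(J,X)=\trdeg\kk(X)^J$. The \emph{index} of a $J$-module $V$ is $\ind(\fj,V)=d(J,V^*)$, and the index of the Lie algebra $\fj$ is $\ind\fj=d(J,\fj^*)$.

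Vinberg's inequality says that $d$ cannot decrease when an action is replaced by the representation of a stabiliser on the normal space to an orbit. Equality holds for reductive stabilisers. In \cite{Pa03}, Panyushev asked for weaker conditions that ensure equality, and proposed to study the index for non-reductive subalgebras of semisimple Lie algebras. The index formulas and the inequality conjectured there have since been proved: see \cite{Ya,Gr,CM} for Elashvili's conjecture, which asserts equality for the adjoint representation, and \cite{Mo,Yu} for normalisers of centralisers and for parabolic subalgebras. On the other hand, equality can fail even for symmetric spaces \cite{PY}.

We prove equality in a situation where the stabiliser is arbitrary. Let $G$ be connected reductive and let $H$ be \emph{any} closed subgroup. We show that
\[
 \min_{v\in\g/\h}\dim\h_v\;=\;\min_{g\in G}\dim\,(H\cap gHg^{-1}).
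\]
Thus the isotropy representation has as many independent rational invariants as the action of $H\times H$ on $G$. We also compute their number:
\[
 \ind(\h,\h^\perp)\;=\;d(H\times H,G)\;=\;2c+\dim(\Lambda\cap\Lambda^*).
\]
Here $c$ and $\Lambda$ are the complexity and the weight space of $G/H$, taken with respect to a certain parabolic subgroup attached to $H$. More generally, for every smooth irreducible $G$-variety $X$, general $G$-orbits in the tangent bundle $\TT X$ and in $X\times X$ have the same dimension.

For reductive $H$, the first equality follows from Luna's slice theorem \cite{Lu73}. For parabolic $H$ it is the existence of a dense orbit in the dual of the nilradical \cite{Jo77,Ko12}, and we use this case in the proof. The \emph{coisotropy} representation is well understood for all $H$ through the work of Knop and Panyushev \cite{Kn,Pa90}. But if $H$ is not reductive, $\g/\h$ and its dual can have different numbers of invariants. Panyushev \cite{Pa99} showed that passing to a normal bundle preserves complexity and rank. This compares the orbits of a Borel subgroup in $\TT X$ and $X\times X$, but does not determine the dimension of $G$-orbits.

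In Section 1 we state the main theorems. In Section 2 we study a partial version of Popov's contraction \cite{Po86} and obtain the lower bound for $d(H\times H,G)$. Section 3 contains two lemmas on flag varieties, both based on Kostant's cascade. In Section 4 we use Kempf's optimal parabolic subgroups to treat the part of $G/H$ that cannot be contracted. The proofs are completed in Section 5.

In Section 6 we compute the index of every algebraic Lagrangian subalgebra of a reductive Lie algebra. The formula for seaweed subalgebras, conjectured by Tauvel and Yu \cite{TY} and proved by Joseph \cite{Jo06}, is a special case. Our method does not give $\ind\h$ for arbitrary $\h$. Section 7 lists some questions that remain open.

\section{Pairs of points and tangent vectors}

For a smooth irreducible $G$-variety $X$, put
\[
 d_1(X)=d(G,\TT X),\qquad d_2(X)=d(G,X\times X).
\]
If $X=G/H$, then $d_1(X)=d(H,\g/\h)=\ind(\h,\h^\perp)$ and $d_2(X)=d(H\times H,G)$. Neither number changes if $H$ is replaced by its identity component. We also write $d(\fj,X)$ for the least codimension of $\fj{\cdot}x$ in $\TT_xX$, when a Lie algebra $\fj$ acts by vector fields.

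\begin{lem}\label{vin}
For any algebraic group $G$, we have $d_2(X)\le d_1(X)$.
\end{lem}
\begin{proof}
Deform $X\times X$ to the normal bundle of the diagonal, and use the semicontinuity of orbit dimension.
\end{proof}

\begin{ex}
The inequality can be strict. Let $\g$ be the nilpotent Lie algebra spanned by $d/dx$ and $1,x,x^2,x^3$, and let $\h=\langle x^2,x^3\rangle$. A general conjugate of $\h$ meets $\h$ trivially, whereas $x^3$ acts trivially on $\g/\h$. Here $d_2=1$ and $d_1=2$.
\end{ex}

From now on, $G$ is connected reductive, with Borel subgroup $B=TU$, simple roots $\Pi$ and longest Weyl group element $w_0$. Opposite subgroups carry the superscript $-$, and a prime on a group denotes the derived group. Let $V_\lb$ be the simple module with highest weight $\lb$, and set $\lb^*=-w_0\lb$. We say that $\lb$ \emph{vanishes on} $\alpha\in\Pi$ if $\langle\lb,\alpha^\vee\rangle=0$. For a connected subgroup $H$, define
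\begin{align*}
 \Gamma&=\{\lb\mid V_\lb\text{ contains an $H$-stable line}\},\\
 \Pi_0&=\{\alpha\in\Pi\mid\text{every }\lb\in\Gamma\cap\Gamma^*\text{ vanishes on }\alpha\}.
\end{align*}
Then $\Gamma$ is a monoid and $\Pi_0^*=\Pi_0$. Let $Q=MN\supset B$ be the parabolic subgroup whose Levi subgroup $M$ has simple roots $\Pi_0$. Put $c=d(Q^-,G/H)$, and let $\Lambda$ be the $\mathbb Q$-span of the weights of the rational $Q^-$-semi-invariants on $G/H$.

\begin{thm}\label{main}
For every connected subgroup $H$ of a connected reductive group $G$,
\[
 d_1(G/H)=d_2(G/H)=2c+\dim(\Lambda\cap\Lambda^*).
\]
\end{thm}

\begin{thm}\label{general}
If $G$ is connected reductive, then $d_1(X)=d_2(X)$ for every smooth irreducible $G$-variety $X$.
\end{thm}

\begin{ex}
One cannot use $B$ in place of $Q$. Let $G=SL_n$ act on the variety of $k$-frames in $\kk^n$, whose complexity is $k(k-1)/2$. If $2k<n$, then $Q=G$ and the formula gives $0$. If $2k=n$, then $Q$ is a maximal parabolic subgroup and the formula gives $1$.
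\end{ex}

Passing to a finite cover, we assume that $G$ is the product of a torus and a simply connected group. Let $H_0$ be the subgroup generated by the unipotent elements of $H$. It is connected and has no characters, and $A=H/H_0$ is a torus. The variety $\hat X=G/H_0$ is an $A$-torsor over $G/H$, and
\[
 R:=\kk[\hat X]=\bigoplus_{\lb\in\Gamma}V_\lb^*\otimes V_\lb^{H_0}.
\]
This algebra need not be finitely generated.

The following facts will be referred to as \emph{factoriality}. The ring $\kk[G]$ is factorial, and its units are multiples of characters. Hence, if a connected group $J$ acts on $G$ or $G\times G$ by left and right translations, every $J$-stable divisor has a semi-invariant equation. The equation is invariant if $J$ has no characters. For the diagonal action of $G$ on $\hat X\times\hat X$, it becomes invariant after multiplication by a character. In both cases, rational invariants are quotients of regular invariants. In particular $\Frac R=\kk(\hat X)$, so $\hat X$ is quasi-affine.

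\section{A partial contraction of a homogeneous space}

Choose a cocharacter $\eta$ of $T\cap G'$ that is zero on $\Pi_0$ and positive on $\Pi\setminus\Pi_0$. Let $R_{\le n}$ be the sum of the components $V_\lb^*\otimes V_\lb^{H_0}$ with $\langle\lb,\eta\rangle\le n$. This is an algebra filtration, with Rees algebra $\tilde R=\bigoplus_{n\ge0}R_{\le n}t^n$ and $\gr R=\tilde R/t\tilde R$. Writing $E_\lb$ for the simple $M$-module with highest weight $\lb$, we have
\[
 (\gr R)^{N^-}\simeq R^{N^-}=\bigoplus_{\lb\in\Gamma}E_\lb^*\otimes V_\lb^{H_0}
\]
as $M\times A$-algebras. The same constructions apply to $G\times A$-stable subalgebras $R_1\subset R$. A $G$-algebra is a domain, or is finitely generated, if and only if its algebra of $U^-$-invariants is so \cite{Po86}. Hence $\gr R_1$ is a domain, and $\tilde R_1$ is finitely generated whenever $R_1$ is.

There is $\lb_0=\lb_0^*\in\Gamma$ that vanishes exactly on $\Pi_0$. Fix an $A$-eigenvector $u\in R^{U^-}$ of $T$-weight $-\lb_0$.

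\begin{lem}\label{contr}
If $u\in R_1$, then $\Spec\gr R_1$ contains $G\times^QY$ as an open subscheme, where $Y=\Spec R_1^{N^-}[u^{-1}]$ and $N$ acts trivially on $Y$.
\end{lem}
\begin{proof}
The $G$-span of $u$ defines a morphism $\Spec\gr R_1\to V_{\lb_0}$. Every component $V_\mu$ of $S^nV_{\lb_0}$ other than $V_{n\lb_0}$ has $\langle\mu,\eta\rangle<n\langle\lb_0,\eta\rangle$. Therefore the image lies in the cone over $G/Q$. The complement of the zero fibre is thus $G\times^QY$ for some $Y$, and $\{u\ne0\}\simeq N^-\times Y$. This identifies $\kk[Y]$. On $Y$, the cocharacter $\eta$ acts through the grading torus, which commutes with $G$. So $x\in N$ acts on $Y$ in the same way as $\eta(s)x\eta(s)^{-1}$. Letting $s\to0$, we see that it acts trivially.
\end{proof}

Let $w\in N_G(T)$ lie in the coset $w_0M$; a particular choice will be made in Section~3. It normalises $M$. For an $M$-variety $Y$, let $Y^w$ be the same variety with $x\in M$ acting as $w^{-1}xw$. This twist turns $E_\mu^*$ into $E_{\mu^*}$.

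Take $R_1=R$ in Lemma~\ref{contr}. Filter $R\otimes R$ by total degree and put $C=(R\otimes R)^G$. The invariant bilinear form on $V_{\lb_0}$ gives an element $\varphi\in\gr C$. It does not vanish exactly over the pairs of opposite points of $G/Q$. Hence
\begin{equation}\label{opp}
 \Spec\,(\gr R\otimes\gr R)[\varphi^{-1}]=G\times^M(Y\times Y^w).
\end{equation}
The weights of the $M$-semi-invariants in $\kk[Y\times Y^w]$ are the negatives of the elements of the monoid
\[
 \Xi=\{\lb-\mu^*\mid \lb,\mu\in\Gamma,\ \lb-\mu^*\text{ vanishes on }\Pi_0\}.
\]
The next result will show that contraction creates no new invariants of pairs. It uses factoriality in the spirit of Popov's stability criterion \cite{Po70}.

\begin{prop}\label{key}
{\rm(i)} The monoid $\Xi$ is a group.

{\rm(ii)} If $\lb,\mu\in\Gamma$ and $\lb-\mu^*$ vanishes on $\Pi_0$, then $\lb$ and $\mu$ vanish on $\Pi_0$.
\end{prop}
\begin{proof}
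1. Let $F=\Frac C=\kk(\hat X\times\hat X)^G$. Let $\Omega$ be the generic fibre of a geometric quotient of a dense open $G$-stable subset of $\hat X\times\hat X$. It is a geometrically homogeneous $G$-variety over $F$. A regular function on $\Omega$ is a rational function on $\hat X\times\hat X$ with $G$-stable polar divisor. By factoriality, $F[\Omega]=(R\otimes R)\otimes_CF$.

Let $\cO$ be the localisation of the Rees algebra $\tilde C$ at the prime ideal $t\tilde C$. It is a discrete valuation ring with uniformiser $t$, fraction field $F(t)$ and residue field $\Frac\gr C$. Let $\cA$ be the corresponding localisation of the Rees algebra of $R\otimes R$. Then $\cA[t^{-1}]=F[\Omega]\otimes_FF(t)$.

For every finite-dimensional $G$-module $V$, the $\cO$-module $\Hom_G(V,\cA)$ is free of finite rank. Indeed, it is torsion-free, and its rank is finite because $\Omega$ is homogeneous. Repeat the construction with a finitely generated $R_1\subset R$, obtaining $\cO_1$ and $\cA_1$. If $R_1$ is large enough, then $\cO_1=\cO$ and $\Hom_G(V,\cA_1[t^{-1}])=\Hom_G(V,\cA[t^{-1}])$. As $\cA_1/t\cA_1$ embeds in $\cA/t\cA$, it follows that $\Hom_G(V,\cA_1)=\Hom_G(V,\cA)$. The former module is finitely generated by Hilbert's theorem.

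2. Let $\hat\cO$ be the completion of $\cO$ and $\hat\cA=\cA\otimes_\cO\hat\cO$. Since $\varphi$ is invertible in $\cA/t\cA$, equation \eqref{opp} gives a homomorphism of $G$-algebras $\kk[G/M]\to\cA/t\cA$. As $G/M$ is smooth and affine and $G$ is reductive, it lifts equivariantly to $\cA/t^n\cA$ for $n=2,3,\dots$ in turn. By Step~1, the modules $\Hom_G(V,\hat\cA)$ are complete. So these lifts converge to a homomorphism $\kk[G/M]\to\hat\cA$.

Thus $\Spec\hat\cA=G\times^M\Spec\cB$ for some $M$-algebra $\cB$ over $\hat\cO$, and $\Hom_G(V,\hat\cA)=\Hom_M(V,\cB)$. Every simple $M$-module occurs in some $V$. Hence, for each character $\chi$ of $M$, the space $\cB_\chi$ of semi-invariants is a free $\hat\cO$-module of finite rank. The algebra $\cB/t\cB$ is obtained from $\kk[Y\times Y^w]$ by inverting some $M$-invariants. Therefore $\cB_{-\chi}\ne0$ if and only if $\chi\in\Xi$.

3. Over $\Frac\hat\cO$ we now have an equivariant morphism $\Omega\to G/M$. Its fibre $\Psi$ over the base point is geometrically homogeneous under $M$. The algebra $\cB[t^{-1}]$ is the algebra of regular functions on $\Psi$, since this holds after induction to $G$. A nonzero semi-invariant on $\Psi$ is invertible. So $\cB_{-\chi}\neq0$ implies $\cB_{\chi}\ne0$, and (i) follows.

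4. In the situation of (ii), part (i) yields $\lb_1,\mu_1\in\Gamma$ with $\lb_1-\mu_1^*=\mu^*-\lb$. Then $\lb+\lb_1=(\mu+\mu_1)^*$ lies in $\Gamma\cap\Gamma^*$, and so vanishes on $\Pi_0$. All four weights are dominant, which proves (ii).
\end{proof}

Let $Z=M/M'$, and let $\Sigma$ be a smooth $Z$-variety with $\kk(\Sigma)=\kk(G/H)^{N^-M'}$. The weights of $Z$ on $\kk(\Sigma)$ span $\Lambda$, and $\dim\Sigma=c+\dim\Lambda$.

\begin{prop}\label{lower}
Let $H^{(1)},H^{(2)}$ be connected subgroups with the same $\Gamma$, $c$ and $\Lambda$. Then
\[
 d(G,\,G/H^{(1)}\times G/H^{(2)})\ge 2c+\dim(\Lambda\cap\Lambda^*).
\]
\end{prop}
\begin{proof}
Use superscripts for the objects attached to the two subgroups. Put $C=(R^{(1)}\otimes R^{(2)})^G$ and $D^{(i)}=(R^{(i)})^{N^-M'}$. Restriction to the fibre in the analogue of \eqref{opp} embeds $\gr C$ in the $M$-invariants of $(R^{(1)})^{N^-}\otimes (R^{(2)})^{N^-}$, the second factor being twisted by $w$. This embedding is onto, because for each $\lb\in\Gamma\cap\Gamma^*$ the corresponding components have the same finite dimension. By Proposition~\ref{key}(ii), $\gr C\simeq(D^{(1)}\otimes D^{(2)})^Z$. By Proposition~\ref{key}(i), the weights of $Z$ on $D^{(1)}\otimes D^{(2)}$ form a group. Hence
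\[
 \Frac\gr C=\bigl(\Frac (D^{(1)}\otimes D^{(2)})\bigr)^Z .
\]
Now $\trdeg C\ge\trdeg\gr C$, and the torus $A^{(1)}\times A^{(2)}$ has the same weights on both algebras. Taking rational invariants of this torus and using factoriality, we get
\[
 d(G,\,G/H^{(1)}\times G/H^{(2)})\ge d\bigl(Z,\Sigma^{(1)}\times(\Sigma^{(2)})^w\bigr)
 =2(c+\dim\Lambda)-\dim(\Lambda+\Lambda^*).
\]
This is the required bound.
\end{proof}

\section{Tangent vectors to flag varieties}

Kostant's cascade is a set $\cK$ of strongly orthogonal positive roots with the following properties \cite{Jo77,Ko12}: the product of the reflections $s_\beta$, $\beta\in\cK$, is $w_0$, and $f_\cK=\sum_{\beta\in\cK}e_{-\beta}$ satisfies $[\fb,f_\cK]+\fb=\g$.

In this section and the next, $\Pi_0$ is any subset of $\Pi$ with $\Pi_0^*=\Pi_0$, and $Q=MN$ is the corresponding parabolic subgroup. Let $\cK_1$ consist of the roots in $\cK$ that are not roots of $M$. Summing over $\cK_1$, we obtain an $\mathfrak{sl}_2$-triple (zero if $Q=G$)
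\[
 e=\sum e_\beta\in\n,\qquad h=\sum\beta^\vee,\qquad f=\sum e_{-\beta}.
\]
Let $w$ be its Weyl element and $\sigma=\Ad w$. Then $w\in w_0M$. Since $f_\cK-f\in\q$, we have $[\q,f]+\q=\g$. Dually,
\begin{equation}\label{inj}
 y\in\n\ \text{ and }\ [f,y]\in\n\quad\Longrightarrow\quad y=0 .
\end{equation}

If $Y$ is a smooth $M$-variety, then $\m[\eps]=\m\oplus\eps\m$, where $\eps^2=0$, acts on $\TT Y$. The summand $\eps\m$ acts by translations along the fibres. Let $x\mapsto\bar x$ be the projection $\q\to\m$, and put
\[
 \fj=\{\bar x-\eps\,\overline{[f,x]}\mid x\in\q,\ [f,x]\in\q\}\subset\m[\eps].
\]
The vector $f+\q$ has an open $G$-orbit in $\TT(G/Q)$. The fibre of $\TT(G\times^QY)$ over it is identified with $\TT Y$ by means of $\exp(\eps f)$, and the Lie algebra of the stabiliser acts on this fibre through $\fj$. Hence
\begin{equation}\label{reduce}
 d_1(G\times^QY)=d(\fj,\TT Y).
\end{equation}
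The same holds in the presence of a further action on $\TT Y$ that commutes with $\m[\eps]$.

Let $\z$ be the centre of $\m$. Write $M'=M_+\times M_-$, where $M_+$ is the product of the simple factors whose Dynkin diagrams are fixed pointwise by $*$.

\begin{lem}\label{sym}
On $\m_1=\z\oplus\m_-$, the automorphism $\sigma$ has square $1$, and $\fj\supset\m_1^{\sigma}\oplus\eps\,\m_1^{-\sigma}$.
\end{lem}
\begin{proof}
Clearly $\m_1$ is $\sigma$-stable. We first check that $h$ centralises $\m_-$. Only simple ideals of $\g$ of the following three types contribute to $\m_-$.

Type $\mathsf A_{n-1}$. Here $\cK=\{\epsilon_i-\epsilon_{n+1-i}\mid 2i\le n\}$. The element $h$ is $1$ before the middle block of $M$ (which may be empty), $0$ on it and $-1$ after it. So $h$ is central in $\m$.

Type $\mathsf D_n$, $n$ odd. Here $\cK=\{\epsilon_{2i-1}\pm\epsilon_{2i}\mid 2i<n\}$. If $\m_-\ne0$, its roots are the $\pm\epsilon_a\pm\epsilon_b$ with $a>b>j$, for some $j\le n-2$. Then $h=2\sum\epsilon_i$, the sum over odd $i\le j$.

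Type $\mathsf E_6$, in Bourbaki's numbering. The cascade is a chain, and its members have supports $\Pi$, $\{1,3,4,5,6\}$, $\{3,4,5\}$ and $\{4\}$. For $|\cK_1|=1,2,3,4$, the element $h$ is, in terms of fundamental coweights,
\[
 \varpi_2,\qquad\varpi_1+\varpi_6,\qquad\varpi_3+\varpi_5-\varpi_2,\qquad2\varpi_4-2\varpi_2 .
\]
The simple roots of $\m_-$ then lie in $\{1,3,4,5,6\}$, $\{2,3,4,5\}$, $\{1,6\}$ and $\{1,3,5,6\}$, respectively.

Thus $[h,\m_1]=0$, and hence $\sigma^2=1$ on $\m_1$. Let $x\in\m_1$ be an eigenvector of $\sigma$. Write $x=\sum x_k$, where $x_k$ lies in the $\mathfrak{sl}_2$-isotypic component of highest weight $2k$. As $\sigma x_k=(-1)^kx_k$, all the indices that occur have the same parity. Suppose that the largest one, $k$, is at least $2$. Then $y=(\ad e)^kx$ is a nonzero element of $\n$, and $[f,y]$ is a multiple of $(\ad e)^{k-1}x_k=(\ad e)^{k-1}x\in\n$. This contradicts \eqref{inj}.

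Therefore, if $\sigma x=x$, then $[f,x]=0$ and $x\in\fj$. If $\sigma x=-x$, then $[e,x]\in\n$ and $[f,[e,x]]=2x$, so $\eps x\in\fj$.
\end{proof}

\begin{lem}\label{tangent}
Let $P$ be a parabolic subgroup and $I\subset G/P$ a smooth irreducible locally closed subvariety. Suppose that $I\cap gI$ is a single point for general $g\in G$. Then the vector field of a general $v\in\g$ is tangent to $I$ at some point of $I$.
\end{lem}
\begin{proof}
By Kleiman's transversality theorem \cite{Kl}, $2\dim I=\dim G/P$ and $[\bar I]^2=1$. Let $\mathcal T$ be the closure of the $B$-orbit of $\bar I$ in the Hilbert scheme, with universal family $(I_\tau)_{\tau\in\mathcal T}$. By Borel's theorem, some member $I_0$ is $B$-stable. Its cycle is $\sum n_p\overline{Bp}$, where $p$ runs over the $T$-fixed points, and Schubert duality gives $\sum n_pn_{w_0p}=1$. The terms with $w_0p\ne p$ come in equal pairs. So there is $p$ with $w_0p=p$ and $n_p=1$. Since $I_0$ is $B$-stable, it coincides with the smooth variety $Bp$ in a neighbourhood of $Bp$.

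Let $\mathcal E$ consist of the triples $(\tau,x,v)$ such that $x$ is a smooth point of $I_\tau$ of local dimension $\dim I$, and $v\in\g$ is tangent to $I_\tau$ at $x$. Then $\mathcal E$ is smooth over $\mathcal T$, of relative dimension $\dim\g$. Consider the projections $\mathcal E_\tau\to\g$.

The stabiliser of $p$ is the parabolic subgroup of some cocharacter $\nu$ of $T$, and $w_0\nu=\nu$. As $w_0\beta=-\beta$ for $\beta\in\cK$, all these roots are orthogonal to $\nu$. Hence the vector field $f_\cK$ vanishes at $p$, and the part of $\mathcal E_0$ over $Bp$ has image containing $\Ad(B)(f_\cK+\fb)$. This set is dense in $\g$. So $\mathcal E_0\to\g$ is \'etale at some point. This condition is open on $\mathcal E$. It therefore holds at a point of $\mathcal E_\tau$ for some translate $I_\tau$ of $\bar I$, and then for $\bar I$ itself. For $\bar I$, the variety $\mathcal E_\tau$ is irreducible, so its open part over $I$ dominates $\g$.
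\end{proof}

\section{Unmatched subgroups}

The involution $*$ acts on $\Pi_0$, and thus on the weights of $M'$. Let $K\subset M'$ be a connected subgroup without characters. We call $K$ \emph{unmatched} if there is no dominant weight $\omega\ne0$ of $M'$ with both $E_\omega^K\ne0$ and $E_{\omega^*}^K\ne0$. Equivalently, for $Y=M'/K$, the group $M'$ has no nonconstant regular invariants on $Y\times Y^w$. By factoriality, it then has a dense orbit there. Put $\fj_0=\fj\cap\m'[\eps]$.

We shall use the following theorem of Kempf \cite[Theorem 3.4]{Ke}. Let $\mathcal S$ be a closed $G$-stable subset of an affine $G$-variety, and let $z\notin\mathcal S$ be a point whose orbit closure meets $\mathcal S$. For a cocharacter $\nu$ of $G$ such that $\lim_{s\to0}\nu(s)z$ exists, let $a(z,\nu)$ be the order at $s=0$ of the ideal of $\mathcal S$ along $s\mapsto\nu(s)z$. Fix an invariant integral norm on cocharacters. Then $a(z,\nu)/\|\nu\|$ attains a positive maximum, and all $\nu$ that attain it define the same parabolic subgroup $P(\nu)$.

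\begin{prop}\label{unm}
Assume that Theorem~\ref{main} holds, over all ground fields, for groups of smaller semisimple rank than $G$. If $K$ is unmatched, then $d(\fj_0,\TT(M'/K))=0$.
\end{prop}
\begin{proof}
We may assume that $G$ is semisimple. Put $Y=M'/K$.

\smallskip
\emph{Case 1: $K$ is reductive.} Suppose that $E_\omega^K\ne0$, $E_{\omega'}^K\ne0$, and that $\omega$ and $\omega'^*$ agree on $M_-$. Then $\omega+\omega'$ is fixed by $*$, and so it is zero. Thus $M_-$ has no nonconstant invariants on $Y\times Y^w$. In particular, the affine variety $M'/M_-K$ is a point. So $Y=M_-/K_-$, where $K_-=K\cap M_-$ is reductive.

General double cosets of two reductive subgroups are closed \cite{Lu72}. Hence $M_-$ is transitive on $Y\times Y^w$, that is, $\fk_-+\sigma\fk_-=\m_-$. Projecting to the two eigenspaces of $\sigma$, we get
\[
 \fk_-+\m_-^{\sigma}=\m_-=\fk_-+\m_-^{-\sigma}.
\]
So $\m_-^\sigma\oplus\eps\m_-^{-\sigma}$ spans the tangent space of $\TT Y$ at every point over the base point of $Y$. Lemma~\ref{sym} finishes this case.

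\smallskip
\emph{Case 2: $K$ is not reductive.} In this case put $H=KN$, $X=G/H$ and $r=\dim\z$.

1. The connected centre $Z_0$ of $M$ acts on $X$ on the right. We have $V_\lb^H=E_\lb^K$. As $K$ is unmatched, $\kk[X\times X]^G$ has a basis indexed by the dominant weights that vanish on $\Pi_0$. The basis vectors are eigenvectors of $1\times Z_0$ with distinct characters. Hence $d_2(X)=r$, and $G\times(1\times Z_0)$ has a dense orbit in $X\times X$. We shall prove that $d_1(X)\le r$.

Since $H$ has no characters, the field $\kk(\g/\h)^H$ is generated by polynomial invariants $F_1,\dots,F_l$. Regard them as $G$-invariant functions on $X\times\g$, by $F_i(gH,v)=F_i(\Ad(g^{-1})v)$. Choose an affine $G\times Z_0$-variety $\bar X$ containing $X$ as a dense open subset, with $\kk[\bar X]$ so large that all the $F_i$ extend to $\bar X\times\g$. Let $\partial X=\bar X\setminus X$.

By Matsushima's criterion, the closed subvariety $Y\subset X$ is not affine. So its closure in $\bar X$ meets $\partial X$. A general point of $X\times X$ is conjugate under $G\times Z_0\times Z_0$ to a point whose $M'$-orbit is dense in $Y\times wY$. Therefore the closure of a general $G$-orbit in $\bar X\times\bar X$ meets $\mathcal S=\partial X\times\partial X$.

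2. Enlarging $\kk$, we may assume that it has infinite transcendence degree over an algebraically closed subfield $\kk_0$ over which all these data are defined. Apply Kempf's theorem to a point of $X\times X$ that is generic over $\kk_0$. After conjugation by $G$, an optimal cocharacter $\nu$ is defined over $\kk_0$. Let $a$ be the corresponding order, and let $P=P(\nu)$, with Levi subgroup $L=Z_G(\nu)\ne G$. All generic points are conjugate under $\operatorname{Aut}(\kk/\kk_0)$, so they have the same optimal value $a/\|\nu\|$.

Let $X^+$ be the set of $x\in X$ such that $\nu(s)x$ has a limit in $\bar X$ and the ideal of $\partial X$ has order at least $a$ along this curve. It is closed in $X$ and stable under $P\times Z_0$. For a pair, the order of the ideal of $\mathcal S$ is the minimum of the two orders. By the uniqueness in Kempf's theorem, a generic pair thus has exactly one preimage under
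\[
 G\times^P(X^+\times X^+)\longrightarrow X\times X .
\]
So exactly one irreducible component $G\times^P(X_1\times X_2)$ dominates $X\times X$, and it does so birationally. Interchanging the factors shows that $X_1=X_2$. By Step~1, $P\times(1\times Z_0)$ has a dense orbit in $X_1\times X_1$. Hence $P$ has a dense orbit in $X_1$. Conjugating $\nu$, we may assume that this orbit contains the base point $x_0$ of $X$. Thus
\begin{equation}\label{bir}
 G\times^P(Px_0\times Px_0)\longrightarrow X\times X\quad\text{is birational.}
\end{equation}

3. The fibre of \eqref{bir} over $(x_0,gx_0)$ is $I\cap gI$, where $I=HP/P$. By Lemma~\ref{tangent}, the set $\Ad(H)\p+\h$ is dense in $\g$. So restriction to $\p$ is injective on $\kk[F_1,\dots,F_l]$.

Let $x_\infty=\lim_{s\to0}\nu(s)x_0$, and let $L_\infty$ be its stabiliser in $L$. If $v\in\p$ has projection $v_\fl\in\fl$, then invariance under $\nu$ gives
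\[
 F_i(x_0,v)=F_i(x_\infty,v_\fl).
\]
The polynomial $F_i(x_\infty,\cdot)$ on $\fl$ is invariant under $\Ad L_\infty$, and under translation by the image of $\p\cap\h$. The image of $(P\cap H)^\circ$ in $L$ lies in $L_\infty$. Let $S$ be the closed connected subgroup generated by its $L_\infty$-conjugates. Then $\fs$ is spanned by the $L_\infty$-conjugates of the image of $\p\cap\h$. Hence $F_i(x_\infty,\cdot)\in\kk[\fl/\fs]^S$, and
\[
 d_1(X)\le d_1(L/S)=d_2(L/S)\le d(P,Px_0\times Px_0)=d_2(X)=r.
\]
The first equality is the induction hypothesis. The second inequality comes from the $P$-equivariant surjection $P/(P\cap H)^\circ\to L/S$, and the equality after it from \eqref{bir}.

4. We have $X=G\times^Q(M/K)$. By \eqref{reduce}, $\fj$ spans a subspace of dimension at least $2\dim Y+r$ at a general point of $\TT(M/K)$. Applying \eqref{reduce} and Lemma~\ref{vin} to $G/M'N$, we find
\[
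 2r-\dim(\fj/\fj_0)=d_1(G/M'N)\ge d_2(G/M'N)=r .
\]
So $\fj_0$ spans a subspace of dimension at least $2\dim Y$ at a general point of $\TT(M/K)$. The map $Z_0\times Y\to M/K$ is a finite \'etale covering, and $\fj_0$ acts only on the second factor of $\TT Z_0\times\TT Y$. Therefore $d(\fj_0,\TT Y)=0$.
\end{proof}

\section{The index of the isotropy representation}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on the semisimple rank of $G$, and return to the notation of Sections 1 and 2. By Lemma~\ref{vin} and Proposition~\ref{lower}, it suffices to prove that $d_1(G/H)\le2c+\dim(\Lambda\cap\Lambda^*)$.

1. Choose a finitely generated $G\times A$-stable subalgebra $R_1\subset R$ that contains $u$ and generators of the fields $\kk(\hat X)$ and $\kk(\hat X)^{N^-}$. The family $\Spec\tilde R_1\to\mathbb A^1$ is flat with integral fibres, so its smooth locus meets every fibre. Let $Y$ be the smooth locus of the variety in Lemma~\ref{contr}. Semicontinuity on the relative tangent bundle and \eqref{reduce} give
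\[
 d_1(G/H)=d(\g\oplus\fa[\eps],\TT\hat X)\le d\bigl(\g\oplus\fa[\eps],\TT(G\times^QY)\bigr)=d(\fj\oplus\fa[\eps],\TT Y).
\]

2. Shrinking $Y$, we may assume that there is a smooth geometric quotient $Y\to\hat Y$ for $M'$. Over the algebraic closure of $\kk(\hat Y)$, its generic fibre is $M'/K$ for some $K$. We claim that the subgroup $K_0$ generated by the unipotent elements of $K$ is unmatched.

Suppose that $E_\omega^{K_0}\ne0$. Then $E_\omega$ contains an eigenvector of $K^\circ$. Its matrix coefficient with a lowest weight vector of $E_\omega^*$ is a semi-invariant of $B^-\cap M'$ on $M'$, of weight $-\omega$. Add up the translates of its divisor by $K/K^\circ$, and then the Galois conjugates of the result. We obtain a divisor $\mathcal D$ on the generic fibre of $Y\to\hat Y$ whose pull-back to $M'$ has an equation of weight $-n\omega$, for some $n>0$.

The rational map $\hat X\dashrightarrow Y$ is a smooth surjection between suitable $Q^-$-stable open subsets. Take the closure of $\mathcal D$ in $Y$, pull it back, and take the closure in $\hat X$. By factoriality, the resulting divisor has an equation $\psi\in R^{U^-}$ that is semi-invariant under $T\cap M'$. As a function on the generic fibre, $\psi$ has divisor $\mathcal D$. The only units on $M'$ are constants, so $\psi$ has weight $-n\omega$. Hence $n\omega$ is the restriction of an element of $\Gamma$.

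If also $E_{\omega^*}^{K_0}\ne0$, we get $\lb,\mu\in\Gamma$ that restrict to $n\omega$ and $n\omega^*$ for a common $n>0$. By Proposition~\ref{key}(ii), $\omega=0$. This proves the claim.

3. By Proposition~\ref{unm}, applied to $K_0$, the algebra $\fj_0$ spans a subspace of dimension $2\dim(M'/K)$ at some geometric point of $\TT Y$. It then does so at a general point. This number is the dimension of the fibres of $\TT Y\to\TT\hat Y$, and $\fj_0$ is tangent to these fibres. Next, $\kk(\hat Y)^A=\kk(\Sigma)$, and $\fa[\eps]$ spans the tangent spaces to the general fibres of $\TT\hat Y\dashrightarrow\TT\Sigma$. Together with Lemma~\ref{sym}, this yields
\[
 d_1(G/H)\le d(\z^\sigma\oplus\eps\z^{-\sigma},\TT\Sigma).
\]
The stabiliser in $\z$ of a general point of $\Sigma$ is the annihilator $\z_0$ of $\Lambda$, and $\z_0$ acts trivially on $\Sigma$. So the stabiliser of a general point of $\TT\Sigma$ in $\z^\sigma\oplus\eps\z^{-\sigma}$ has dimension
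\[
 \dim(\z_0\cap\z^\sigma)+\dim(\z_0\cap\z^{-\sigma})=\dim(\z_0\cap\sigma\z_0)=\dim\z-\dim(\Lambda+\Lambda^*).
\]
Thus $d_1(G/H)\le2\dim\Sigma-\dim(\Lambda+\Lambda^*)=2c+\dim(\Lambda\cap\Lambda^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Shrinking $X$, we may assume that there is a smooth geometric quotient $X\to X/G$. Let $m=\dim X/G$, and let $\bar\kk$ be an algebraic closure of $\kk(X/G\times X/G)$. The two projections define two $\bar\kk$-points of $X/G$, with fibres $G/H^{(1)}$ and $G/H^{(2)}$. An automorphism of $\bar\kk$ over $\kk$ carries the first point to the second. So the identity components of $H^{(1)}$ and $H^{(2)}$ have the same $\Gamma$, $c$ and $\Lambda$. By Proposition~\ref{lower} and Theorem~\ref{main},
\[
 d_2(X)=2m+d(G,\,G/H^{(1)}\times G/H^{(2)})\ge2m+d_1(G/H^{(1)})\ge d_1(X).
\]
The last inequality holds because $\TT(G/H^{(1)})$ is a $G$-stable subvariety of codimension $2m$ in $\TT X$ over $\bar\kk$. Now apply Lemma~\ref{vin}.
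\end{proof}

\begin{cor}
A connected reductive group has a dense orbit in $X\times X$ if and only if it has a dense orbit in $\TT X$. In particular, a closed subgroup $H\subset G$ has a dense orbit in $G/H$ if and only if it has one in $\g/\h$.
\end{cor}

\begin{cor}
Suppose that $w_0=-1$. Then, for every closed subgroup $H\subset G$,
\[
 \ind(\h,\h^\perp)=\ind(\h,\g/\h)=2c(G/H)+r(G/H),
\]
where $c(G/H)$ and $r(G/H)$ are the usual complexity and rank.
\end{cor}
\begin{proof}
We may assume that $H$ is connected. Here $\Gamma=\Gamma^*$, so all of $\Gamma$ vanishes on $\Pi_0$ and $R^{U^-}=R^{N^-M'}$. Hence $c=c(G/H)$ and $\dim(\Lambda\cap\Lambda^*)=r(G/H)$. The equality $d(H,\h^\perp)=2c(G/H)+r(G/H)$ is Knop's theorem \cite{Kn}.
\end{proof}

The hypothesis cannot be dropped. If $H$ is the stabiliser of a nonzero vector in $SL_n$, $n\ge3$, the two indices are $0$ and $1$.

\section{The index of a Lagrangian subalgebra}

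Give $\g$ any nondegenerate invariant symmetric bilinear form. A subalgebra $\h$ is \emph{Lagrangian} if it equals its orthogonal complement. Both halves of a Manin triple are Lagrangian; see \cite{EL} for the Lagrangian subalgebras of a sum of two copies of a semisimple Lie algebra. For such an $\h$ we have $\g/\h\simeq\h^*$, so Theorem~\ref{main} computes $\ind\h$.

\begin{thm}\label{lagr}
Let $\h\subset\g$ be an algebraic Lagrangian subalgebra. Then $\h+\fb=\g$ for a suitable Borel subalgebra $\fb=\ft\oplus\fu$. If $\fv$ is the projection of $\h\cap\fb$ to $\ft$, then
\[
 \ind\h=\min_{g\in G}\dim(\h\cap\Ad(g)\h)=\dim(\fv\cap w_0\fv).
\]
In particular, $\ind\h\le\frac12\rk\g$, with equality if $w_0=-1$. Moreover, $\h$ is Frobenius if and only if it is complementary to one of its conjugates.
\end{thm}
\begin{proof}
Let $\mathbb S$ be the spin module of the Clifford algebra of $\g$. As a $\g$-module it is a multiple of $V_\rho$, where $\rho$ is the half-sum of the positive roots \cite{Ko97}. The pure spinor of $\h$ spans an $\h$-stable line. Hence $\rho\in\Gamma\cap\Gamma^*$, and $Q=B$.

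The highest weight space of $\mathbb S$ is spanned by the pure spinors of the Lagrangian subspaces containing $\fu$. The $G$-translates of these spinors span $\mathbb S$, so one of them pairs nontrivially with the spinor of $\h$. Two pure spinors pair nontrivially exactly when their subspaces are transversal \cite{Ch}. So, after conjugating $\fb$, we have $\h\cap\fu=0$, that is, $\h+\fb=\g$.

The subgroups $B$ and $B^-$ are conjugate by $w_0$, so we may compute $c$ and $\dim(\Lambda\cap\Lambda^*)$ with $B$ in place of $B^-$. The orbit $B/(B\cap H)$ is open in $G/H$. Thus $c=0$, and the weights of the rational $B$-semi-invariants span the annihilator of $\fv$. The subspace $\fv\subset\ft$ is isotropic of dimension $\dim(\h\cap\fb)=\frac12\rk\g$. The form therefore identifies its annihilator with $\fv$ itself. It remains to apply Theorem~\ref{main}.
\end{proof}

\begin{ex}
Let $\fs$ be a semisimple Lie algebra with Cartan subalgebra $\ft_\fs$ and Killing form $\Phi$. For $i=1,2$, let $\fl_i=\fu_i^-\oplus\ft_\fs\oplus\fu_i^+$ be a standard Levi subalgebra, with longest Weyl group element $w_i$. Consider the seaweed subalgebra $\h=\fu_1^+\oplus\ft_\fs\oplus\fu_2^-$.

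The projections $\h\to\fl_i$ along root spaces are homomorphisms. They embed $\h$ in $\g=\fl_1\oplus\fl_2$ as a Lagrangian subalgebra for the form $\Phi\oplus(-\Phi)$. It meets $\fu=\fu_1^-\oplus\fu_2^+$ trivially, and $\fv$ is the diagonal of $\ft_\fs\oplus\ft_\fs$. Theorem~\ref{lagr} gives
\[
 \ind\h=\dim\Ker(w_1-w_2)=\rk\fs+\dim\ft_1+\dim\ft_2-2\dim(\ft_1+\ft_2),
\]
where $\ft_i\subset\ft_\fs$ is the $(-1)$-eigenspace of $w_i$. This is the formula of Tauvel--Yu and Joseph \cite{TY,Jo06}.
\end{ex}

\section{Some open problems}

$\bullet$ Iterating Theorem~\ref{general}, we see that general orbits in $X^{2^k}$ and in the $k$-fold iterated tangent bundle have the same dimension. Does the same hold for $X^{k+1}$ and the variety of $k$-jets of curves in $X$? We do not know the answer for $k=2$.

$\bullet$ The equality between the two minimal dimensions in the Introduction makes sense for every linear subspace $\h\subset\g$, if $\h_v$ is read as $\{x\in\h\mid[x,v]\in\h\}$. Does it hold in this generality, or at least for non-algebraic subalgebras?

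$\bullet$ Theorem~\ref{main} gives equality in Vinberg's inequality at the diagonal of $G/H\times G/H$. Elashvili's conjecture gives it at all points of $X\times X$ when $X=(G\times G)/G$. It would be interesting to describe the homogeneous spaces for which equality holds at all points.

\end{document}
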